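\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{\bf Sample Lyapunov Exponents of Competitive Lotka-Volterra
Systems with Jumps: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the theorem of Bao, Mao, Yin
and Yuan that, under weak competition, every component of a
nonautonomous Lotka-Volterra system with jumps has sample Lyapunov
exponent zero. (a) We construct the global positive solution from an
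ordinary differential equation; (b) we deduce the theorem from two
differential inequalities and a geometric series, with no auxiliary
population model, comparison theorem or exponential martingale
inequality; (c) we observe that the same proof improves the conclusion
from $\ln X_i(t)=o(t)$ to $\ln X_i(t)=o(\sqrt t\,\ln t)$.

\medskip
\noindent{\bf Keywords.} Lotka-Volterra Model, Jumps, Lyapunov
Exponent, Subexponential Growth, Extinction.

\medskip
\noindent{\bf Mathematics Subject Classification (2020).} 60H10,
60J76, 92D25.
\end{abstract}

\section{Introduction}

The classical description of $n$ competing species is the system
\begin{equation}\label{ode}
\frac{dX_i(t)}{dt}=X_i(t)\Big[a_i(t)-\sum_{j=1}^nb_{ij}(t)X_j(t)\Big],
\qquad i=1,\dots,n,
\end{equation}
in which $X_i$ is the size of species $i$, $a_i$ is its growth rate,
and $b_{ij}$ measures the pressure exerted on it by species $j$. The
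species coexist when each growth rate exceeds the pressure that the
competitors can exert at their carrying capacities; see Gopalsamy
\cite{g85} and Ahmad and Lazer \cite{al00} for conditions of this kind.

To allow for both continual fluctuations and sudden shocks in the
environment, Bao, Mao, Yin and Yuan \cite{bmyy} replace Eq.
\eqref{ode} by
\begin{equation}\label{sde}
dX_i(t)=X_i(t^-)\Big[\Big(a_i(t)-\sum_{j=1}^nb_{ij}(t)X_j(t)\Big)dt
+\sigma_i(t)dW(t)+\int_\Y\gamma_i(t,u)\tilde N(dt,du)\Big],
\end{equation}
with $X_i(0)=x_i>0$. On a filtered probability space satisfying the
usual conditions, $W$ is a scalar Brownian motion and $N$ is an
independent Poisson random measure with intensity $dt\,\lambda(du)$,
where $\lambda(\Y)<\infty$. The compensated measure is denoted by
$\tilde N$. We write $\hat\nu$ and $\check\nu$ for the infimum and
supremum of a function $\nu$ on $[0,\infty)$. The standing assumption
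of \cite{bmyy}, which is also ours, is
\begin{description}
\item[(A)] The coefficients are bounded Borel functions with $a_i>0$,
$b_{ij}\ge0$, $\hat b_{ii}>0$ and $\gamma_i>-1$.
\end{description}

The analysis in \cite{bmyy} culminates in its Theorem 4.5 (we use the
numbering of the arXiv version): under a stochastic form of the
coexistence condition, $t^{-1}\ln X_i(t)\to0$ a.s. for every $i$. The
proof encloses $X_i$ between the solutions of two auxiliary equations,
by a comparison theorem for jump diffusions, and solves these equations
by a variation-of-constants formula. The upper solution is bounded from
above by an exponential martingale inequality and the Borel-Cantelli
lemma. It is then bounded from below, its integrals over intervals
$[s,t]$ are estimated, and the estimates are inserted into the formula
for the lower solution.

Much is now known for constant coefficients. We mention Jiang et al.
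\cite{jjlo} and Liu and Wang \cite{lw14} on time averages, Hening and
Nguyen \cite{hn18} on invasion rates, and Ferragu et al. \cite{fms} on
two species subject to catastrophes. Ramirez Osorio \cite{ro26} uses
the theory of \cite{hn18} to find all the exponents when the
interaction matrix is Volterra-Lyapunov stable and the noise is
Brownian and nondegenerate. These results do not cover the
time-dependent Eq. \eqref{sde}. For a time-dependent mutualism model
with jumps, Li et al. \cite{lgw} again use comparison and the
exponential martingale inequality.

Our proof works directly with the paths of $X$. After the noise is
factored out, it considers the ratio
\[
\frac{1}{X_i}\prod_{j\ne i}X_j^{R_{ij}},\qquad
R_{ij}=\sup_{t\ge0}\frac{b_{ij}(t)}{b_{jj}(t)} .
\]
The derivative of this ratio is bounded by a multiple of its
\emph{numerator}, so upper bounds on the populations give upper bounds
on the $n$ ratios. Each $1/X_i$ is a product of nonnegative powers of
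these ratios, and the lower bounds follow.

The ingredients have a history. Factoring out linear noise is standard;
see \cite{pp18,fms} for models with jumps. Products of powers of the
populations go back to Volterra's exclusion argument and serve as
average Lyapunov functions; see \cite{hs98,mz96}. The weights $R_{ij}$,
the use of reciprocals and the bounding of the noise by
$e^{\epsilon t}$ occur in \cite{bmyy}. Our last step is the familiar
positivity of the inverse of an $M$-matrix \cite{bp94}. We have not
seen them combined into the argument below.

Relative to this literature, the paper does the following:
\begin{itemize}
\item It proves \cite[Theorem 4.5]{bmyy} in full, including the
existence of the solution. From probability theory this takes only the
product rule, the stochastic exponential, the It\^o isometry and Doob's
$L^2$ inequality;
\item It obtains a rate of convergence under the same hypotheses;
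\item It recovers along the way the moment bounds, the explicit
one-dimensional solution and the extinction criterion of \cite{bmyy}.
\end{itemize}

\section{Global Positive Solutions}

In this section we reduce Eq. \eqref{sde} to an ordinary differential
equation. The letter $K$ stands for constants that may change from line
to line. Differential equations and inequalities for locally absolutely
continuous functions are understood to hold for almost every $t$. Put
\[
L_i(t):=\int_0^ta_i\,ds+\int_0^t\sigma_i\,dW
+\int_0^t\!\int_\Y\gamma_i\,\tilde N(ds,du).
\]
By the Dol\'eans-Dade formula \cite[Theorem I.4.61]{js03}, the linear
equation $dU(t)=U(t^-)dL_i(t)$, $U(0)=x_i$, has the unique c\`adl\`ag
adapted solution $x_i\Phi_i$, where
\[
\Phi_i(t):=\exp\Big\{\int_0^t\Big(a_i-\frac{\sigma_i^2}{2}
-\int_\Y\gamma_i\,\lambda(du)\Big)ds+\int_0^t\sigma_i\,dW
+\int_0^t\!\int_\Y\ln(1+\gamma_i)\,N(ds,du)\Big\}.
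\]
The last integral is a finite sum, because $\lambda(\Y)<\infty$.

\begin{theorem}\label{exist}
Under {\bf(A)}, Eq. \eqref{sde} has a unique global solution. Almost
surely, for all $t\ge0$ and all $i$,
\begin{equation}\label{rep}
X_i(t)=x_i\Phi_i(t)\exp\Big\{-\int_0^t\sum_{j=1}^nb_{ij}X_j\,ds\Big\}>0.
\end{equation}
\end{theorem}

\begin{proof}
By the product rule, a c\`adl\`ag adapted process $X$ solves
\eqref{sde} if and only if each $X_i\exp\{\int_0^t\sum_jb_{ij}X_jds\}$
solves the linear equation above, that is, if and only if \eqref{rep}
holds. In terms of $z_i:=X_i/\Phi_i$, this means
\begin{equation}\label{z}
z_i'=-z_i\sum_{j=1}^nb_{ij}\Phi_jz_j,\qquad z_i(0)=x_i .
\end{equation}
For a fixed sample point the right-hand side is a polynomial in $z$
with locally bounded measurable coefficients, so \eqref{z} has a unique
maximal solution. Each $z_i$ is $x_i$ times an exponential, hence
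positive, and therefore nonincreasing. Thus $z$ stays in the box
$\prod_i[0,x_i]$ and exists for all time. It is adapted, being the
limit of the Picard iterates for \eqref{z} with $z$ replaced on the
right by its projection onto this box.
\end{proof}

The next corollary contains \cite[Lemma 4.2 and Theorem 3.1]{bmyy}. It
is not needed for the Lyapunov exponents.

\begin{corollary}
Let {\bf(A)} hold. If $n=1$, then
$X_1(t)=\Phi_1(t)\big/\big(x_1^{-1}+\int_0^tb_{11}\Phi_1ds\big)$. For
every $n$ and every $p>0$, we have $\sup_{t\ge0}\E|X(t)|^p<\infty$.
\end{corollary}

\begin{proof}
By \eqref{z}, $(1/z_i)'\ge b_{ii}\Phi_i$, with equality if $n=1$. This
gives the formula. With Jensen's inequality it also gives
\[
X_i(t)^p\le\hat b_{ii}^{-p}\int_{t-1}^t\big(\Phi_i(t)/\Phi_i(s)\big)^pds,
\qquad t\ge1,
\]
while $X_i(t)\le x_i\Phi_i(t)$ for $t\le1$. The Gaussian and Poisson
exponential formulas show that
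$\E(\Phi_i(t)/\Phi_i(s))^p\le e^{K(t-s)}$ for $s\le t$, since the
coefficients are bounded.
\end{proof}

\section{Subexponential Functions and the Sample Lyapunov Exponents}

From now on we assume, as in \cite{bmyy}, that
\begin{equation}\label{jump}
\sup_{t\ge0}\int_\Y\big(\ln(1+\gamma_i(t,u))\big)^2\lambda(du)<\infty,
\qquad i=1,\dots,n.
\end{equation}
Then $\Phi_i(t)=\exp\{\int_0^tR_i\,ds+M_i(t)\}$, where
\begin{align*}
R_i(t)&:=a_i(t)-\frac12\sigma_i^2(t)
+\int_\Y\big(\ln(1+\gamma_i(t,u))-\gamma_i(t,u)\big)\lambda(du),\\
M_i(t)&:=\int_0^t\sigma_i(s)\,dW(s)
+\int_0^t\!\int_\Y\ln(1+\gamma_i(s,u))\,\tilde N(ds,du).
\end{align*}
Each $R_i$ is bounded, by {\bf(A)}, \eqref{jump} and the Cauchy-Schwarz
inequality.

\subsection{Subexponential Functions}

\begin{definition}
A function $f:[0,\infty)\to(0,\infty)$ is called subexponential,
written $f\in\cS$, if $\sup_{t\ge0}e^{-\epsilon t}f(t)<\infty$ for
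every $\epsilon>0$.
\end{definition}

We use two properties of this class.
\begin{description}
\item[(S1)] $\cS$ contains the positive constants and is closed under
products and nonnegative powers.
\item[(S2)] If $f>0$ is locally absolutely continuous and $f'\le g$
with $g\in\cS$, then $f\in\cS$.
\end{description}
The first is clear. For the second, $g(t)\le Ke^{\epsilon t}$ gives
$f(t)\le f(0)+Ke^{\epsilon t}/\epsilon$.

The noise enters only through the following standard strong law.

\begin{lemma}\label{noise}
Under {\bf(A)} and \eqref{jump}, $\sup_{s\le t}|M_i(s)|=o(\sqrt t\,\ln t)$
a.s. as $t\to\infty$. In particular, $e^{M_i}$ and $e^{-M_i}$ belong to
$\cS$ a.s.
\end{lemma}

\begin{proof}
The It\^o isometry gives $\E M_i(t)^2\le Kt$, so by Doob's inequality
\[
\E\sum_{k\ge1}\frac1{k^22^k}\sup_{s\le2^k}M_i(s)^2
\le4K\sum_{k\ge1}\frac1{k^2}<\infty .
\]
Hence the terms of the series tend to zero a.s. Now take
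$2^{k-1}<t\le2^k$.
\end{proof}

\subsection{The $n$-Dimensional Competitive Model}

Set $R_{ij}:=\sup_{t\ge0}b_{ij}(t)/b_{jj}(t)$ for $i\ne j$, and
$R_{ii}:=0$. These numbers are finite and nonnegative by {\bf(A)}. We
can now prove \cite[Theorem 4.5]{bmyy}.

\begin{theorem}\label{main}
Let {\bf(A)} and \eqref{jump} hold, and suppose that for all $t\ge0$
and all $i$
\begin{equation}\label{coex}
R_i(t)\ge0\qquad\text{and}\qquad R_i(t)>\sum_{j\ne i}R_{ij}R_j(t).
\end{equation}
Then the solution of Eq. \eqref{sde} satisfies
\[
\lim_{t\to\infty}\frac{\ln X_i(t)}{t}=0\quad\text{a.s.},
\qquad i=1,\dots,n.
\]
\end{theorem}

\begin{proof}
Fix a sample point at which \eqref{rep} and Lemma \ref{noise} hold, and
put $y_i:=X_ie^{-M_i}$. By \eqref{rep}, $y_i$ is positive and locally
absolutely continuous, with
\begin{equation}\label{y}
\frac{y_i'}{y_i}=R_i-\sum_{j=1}^nb_{ij}X_j\le R_i-b_{ii}X_i .
\end{equation}
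It suffices to show that $y_i$ and $1/y_i$ belong to $\cS$, for then
$\ln X_i(t)=\ln y_i(t)+M_i(t)=o(t)$.

\medskip\noindent
{\it Step 1: $y_i\in\cS$.} By \eqref{y} and completion of the square,
\[
y_i'\le R_iy_i-\hat b_{ii}e^{M_i}y_i^2
\le\frac{R_i^2}{4\hat b_{ii}}\,e^{-M_i}\le Ke^{-M_i},
\]
and (S2) applies.

\medskip\noindent
{\it Step 2: $w_i:=y_i^{-1}\prod_{j\ne i}y_j^{R_{ij}}\in\cS$.} Use the
equality in \eqref{y} for $y_i$ and the inequality for the other $y_j$.
This gives
\[
\frac{w_i'}{w_i}\le
\Big(\sum_{j\ne i}R_{ij}R_j-R_i\Big)
+\sum_{j\ne i}\big(b_{ij}-R_{ij}b_{jj}\big)X_j+b_{ii}X_i
\le b_{ii}X_i ,
\]
by \eqref{coex} and the definition of $R_{ij}$. On multiplying by
$w_i$, the factor $y_i$ in $X_i=e^{M_i}y_i$ cancels:
\[
w_i'\le\check b_{ii}\,e^{M_i}\prod_{j\ne i}y_j^{R_{ij}} .
\]
The right-hand side is in $\cS$ by Step 1 and (S1), and (S2) applies
again.

\medskip\noindent
{\it Step 3: $1/y_i\in\cS$.} Let $Q:=(R_{ij})_{n\times n}$ and
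$r:=(R_1(0),\dots,R_n(0))^T$. By \eqref{coex}, $r>0$ and
$Qr\le\theta r$ componentwise for some $\theta\in(0,1)$. Hence
$Q^kr\le\theta^kr$, so the series $\sum_{k\ge0}Q^k$ of nonnegative
matrices converges. Its sum $(c_{ij})$ is $(I-Q)^{-1}$. The definition
of $w$ reads $\ln w=(I-Q)\ln(1/y)$, with logarithms and reciprocals
taken componentwise. Therefore
\[
\frac1{y_i}=\prod_{j=1}^nw_j^{c_{ij}},\qquad c_{ij}\ge0,
\]
which is in $\cS$ by Step 2 and (S1).
\end{proof}

\begin{remark}
The statement in \cite{bmyy} has one more hypothesis, namely
\[
\sup_{t\ge0}\int_0^t\!\int_\Y e^{s-t}
\big[\gamma_i(s,u)-\ln(1+\gamma_i(s,u))\big]\lambda(du)ds<\infty .
\]
We did not use it, and it follows in any case from {\bf(A)} and
\eqref{jump}.
\end{remark}

\begin{remark}
Strict inequality in \eqref{coex} served only to make $\sum_kQ^k$
converge. So \eqref{coex} may be weakened to the requirements that
$R_i\ge\sum_{j\ne i}R_{ij}R_j$ and that $Q$ have spectral radius less
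than one. For $n=1$ we have $Q=0$, and the only requirement is
$R_1\ge0$. This is the one-dimensional result
\cite[Theorem 4.4]{bmyy}.
\end{remark}

\subsection{Rate of Convergence and Extinction}

A smaller class of functions in place of $\cS$ gives a stronger
conclusion.

\begin{corollary}\label{rate}
Under the conditions of Theorem \ref{main},
$\ln X_i(t)=o(\sqrt t\,\ln t)$ a.s. for each $i$.
\end{corollary}

\begin{proof}
Let $G(t):=(2+t)\exp\{\max_j\sup_{s\le t}|M_j(s)|\}$, and consider the
class of positive functions bounded by some power of $G$. It contains
$e^{\pm M_j}$. Since $G$ is nondecreasing and $G(t)\ge2+t$, it has
properties (S1) and (S2): for $k\ge0$, the inequality $f'\le G^k$ gives
$f(t)\le f(0)+G(t)^{k+1}$. Steps 1--3 use nothing else about $\cS$.
Hence $|\ln X_i|\le K\ln G$, and Lemma \ref{noise} finishes the proof.
\end{proof}

\begin{remark}
The power $1/2$ cannot be lowered. Take $n=1$, $b_{11}=\sigma_1=1$,
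$\gamma_1=0$ and $a_1(t)=\frac12+e^{-t}$. Then \eqref{coex} holds, and
\eqref{rep} gives $\ln X_1(t)\le\ln x_1+1+W(t)$. Thus
$\liminf_{t\to\infty}t^{-1/2}\ln X_1(t)=-\infty$ a.s.
\end{remark}

We end with the extinction criterion \cite[Theorem 4.6]{bmyy}. The
argument is the one given there, with \eqref{rep} in place of the
comparison theorem.

\begin{theorem}
Let {\bf(A)} and \eqref{jump} hold. If
$\eta_i:=\limsup_{t\to\infty}t^{-1}\int_0^tR_i(s)ds<0$, then
$X_i(t)\to0$ a.s.
\end{theorem}

\begin{proof}
By \eqref{rep}, $\ln X_i(t)\le\ln x_i+\int_0^tR_i\,ds+M_i(t)$. Lemma
\ref{noise} then gives
$\limsup_{t\to\infty}t^{-1}\ln X_i(t)\le\eta_i<0$ a.s.
\end{proof}

\section{Conclusions and Further Remarks}

The vanishing of the sample Lyapunov exponents of Eq. \eqref{sde} is a
deterministic fact about Eq. \eqref{y}. The proof of Theorem \ref{main}
applies to any locally bounded measurable paths with $M_i(t)=o(t)$, and
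its exceptional null set does not depend on the initial value. It
therefore also covers several correlated Brownian motions, and
coefficients switched by a finite Markov chain when the hypotheses hold
along every path of the chain. It does use that the noise is linear in
the population sizes, and it does not address the results of
\cite{bmyy} on stochastic permanence and invariant measures.

\end{document}
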